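\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=[rgb]{0.75,0,0},citecolor=[rgb]{0,0,0.75}}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\tikzset{
  rp/.style={rectangle,fill=red,inner sep=1.7pt},
  bp/.style={circle,draw=blue,fill=white,inner sep=1.3pt}}

\title{A Short Hardness Proof for Untangling Red-Blue Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A straight-line matching between red and blue points can be made crossing-free by flips, each of which exchanges the blue endpoints of two crossing segments.
  Das, Das, da Fonseca, Gerard, and Rivier proved that the shortest such sequence of flips is NP-hard to approximate within any constant factor.
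  We give a simpler proof of their theorem.
  We draw a planar formula on the hexagonal grid, extend each edge slightly at both ends, and place a row of short parallel segments across it.
  Variables, clauses, and wires all use the same three concurrent segments, and one invariant covers every flip sequence.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study how hard it is to remove the crossings of a red-blue matching with few flips.
Take $n$ red points and $n$ blue points in the plane, in \emph{general position}, meaning that no three of them are collinear.
A \emph{matching} pairs the red points with the blue points by $n$ line segments.
Two segments \emph{cross} if they have exactly one common point and this point is an endpoint of neither.

A \emph{flip} takes two crossing segments $rb$ and $r'b'$, where $r$ and $r'$ are red, and puts $rb'$ and $r'b$ in their place.
The total length drops at each flip, so flipping always ends at a crossing-free matching.
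A sequence of flips that does so is an \emph{untangle sequence}.
We write $d(M)$ for the least number of flips in an untangle sequence of the matching $M$.

\paragraph{Related Work.}
Every untangle sequence has $O(n^3)$ flips, and some matchings require $n-1$ flips~\cite{BoM16}.
Better upper bounds are known when the points are in convex or nearly convex position~\cite{BMS19,FGR25} and when the red points are collinear~\cite{BMS19,DDFGR23}.

Das, Das, da Fonseca, Gerard, and Rivier~\cite[Theorem~2.1]{DDFGR23} showed that it is NP-hard to find an untangle sequence whose length is within a constant factor of $d(M)$.
Theirs is the only earlier proof that we know of.
It starts from rectilinear planar monotone $3$-SAT and uses variable gadgets, OR gadgets, clause gadgets made of two overlapping OR gadgets, and padding gadgets.
A truth value travels as a cascade of flips, in which the segments created by one flip produce the next crossings.
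To control these cascades, the points are placed and adjusted in five steps, and a separate branching lemma treats the variables that feed several clauses.

\paragraph{Contributions.}
In Section~\ref{sec:NP}, we prove the same theorem without any cascade between gadgets.
Each vertex of degree three in a plane graph makes one three-way choice with one flip, independently of the others.
Each edge then charges a large number of flips if the choices at its two ends conflict.
As a result, there are no gates to compose, no branching to analyze, and no positions to adjust to one another.
The geometry consists of two lemmas, both checked on explicit coordinates.
The only results used without proof are the NP-hardness of planar $3$-SAT and the computation of grid drawings of planar graphs.

Several ingredients are borrowed.
Obtaining the gap by padding a reduction from planar satisfiability is the plan of~\cite{DDFGR23}.
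Our padding, one segment crossing many disjoint ones, is a variant of the linear lower bound example of Bonnet and Miltzow~\cite{BoM16}.
Our invariant adapts their observation that submatchings with disjoint convex hulls do not interact.
Turning a graph into a matching by splitting its vertices into nearby points appears in~\cite{FGR25}.
Finally, the selection problem below is a variant of the constraint graph satisfiability of Hearn and Demaine~\cite{HD09}; see~\cite{ADDLZ26} for more on planar orientation problems.

\section{NP-Hardness}
\label{sec:NP}

This section deals with the following problem, where $\alpha \geq 1$ is fixed.

\begin{problem}
  \label{pb:approx}
  \leavevmode\\
  Input: A matching $M$ whose points have rational coordinates and are in general position.\\
  Output: An untangle sequence of $M$ with at most $\alpha\, d(M)$ flips.
\end{problem}

\begin{theorem}[\cite{DDFGR23}]
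  \label{thm:main}
  For every constant $\alpha \geq 1$, Problem~\ref{pb:approx} is NP-hard.
\end{theorem}

\paragraph{Reduction Strategy.}
We first turn a formula $\Phi$ into a plane graph with $m$ vertices of degree three.
Each of them must select an incident edge, and conflicts can be avoided exactly when $\Phi$ is satisfiable (Lemma~\ref{lem:selection}).
We then extend the edges so that they cross at these vertices.
Flipping two of the three segments at a vertex selects the third edge and separates the three for good (Lemma~\ref{lem:groups}).
On each edge stands a wall of $k$ segments, all of which must be flipped in case of a conflict (Lemma~\ref{lem:wall}).
Thus $m$ flips suffice if $\Phi$ is satisfiable, and $k$ flips are needed if it is not.

\paragraph{The Problem to Be Reduced.}
The \emph{incidence graph} of a formula in conjunctive normal form joins each clause to its variables.
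We use two classical results.
\begin{enumerate}
  \item[(A)] Satisfiability is NP-hard for formulas with at most three literals per clause and a planar incidence graph~\cite{Lic82}.
  \item[(B)] Given a planar graph of maximum degree at most four, one can compute in polynomial time a subdivision of it that is a subgraph of a square grid of polynomial size~\cite{TT89,Val81}.
\end{enumerate}

A standard step (see~\cite{DJPSY94}) lets us assume in (A) that every variable occurs exactly three times, and with both signs.
First, repeatedly delete any variable that occurs only once, together with its clause.
Then rename the occurrences of each variable $z$ as $z_1, \dots, z_t$, in their cyclic order around $z$, and add the clauses $\overline{z_i} \vee z_{i+1}$, with indices modulo $t$.
This preserves satisfiability and planarity.
Let $\Phi$ be such a formula.

We apply (B) to the incidence graph of $\Phi$ and move the result to the regular hexagonal grid of side $300$.
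To do so, view the square grid as the hexagonal grid with all the edges of one direction contracted.
Undo the contractions, and add a restored edge to the drawing when both its ends meet the drawing.
As the degrees are at most three, we again have a subdivision of the incidence graph.
Each occurrence of a literal is now a path.
We direct its edges from the variable to the clause and \emph{label} them with the literal.

We call the vertices of this subdivision \emph{nodes}, and let $m$ be their number.
For each node $v$ and each unused grid edge at $v$, we add a \emph{stub}: an unlabeled edge of length $100$ along this grid edge, directed from a new \emph{leaf} to $v$.
The resulting plane graph $G$ has the following properties.
It is bipartite.
Each node has three edges, at angles of $120^\circ$.
The head of an edge is always a node and never a variable.
Edges with no common vertex are at distance at least $100$.

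In a \emph{selection}, each node selects one of its three edges.
An end $v$ of an edge $e$ \emph{claims} $e$ if $v$ selects $e$, if $v$ is a leaf, or if $v$ is a variable that selects an edge with the same label as $e$.
An edge is \emph{contested} if both its ends claim it.

\begin{lemma}
  \label{lem:selection}
  The formula $\Phi$ is satisfiable if and only if some selection has no contested edge.
\end{lemma}
\begin{proof}
  Take a satisfying assignment.
  Let each variable select an edge with a false label, and each clause an edge with a true label.
  Let each inner node of a path select the preceding edge of the path if the label is true, and the following edge otherwise.
  Then no true edge is claimed by its tail, and no false edge or stub is claimed by its head.

  Conversely, take a selection with no contested edge.
  No stub is selected, since leaves claim their stubs.
  Give each variable the value that makes the label of its selected edge false.
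  A clause selects the last edge of some path.
  Going backwards, each inner node of this path can select neither its stub nor the following edge, so it selects the preceding one.
  Hence the first edge of the path is claimed by its head, and therefore not by the variable.
  Its label is thus true, and the clause is satisfied.
\end{proof}

\paragraph{Node Gadgets.}
Color the vertices of $G$ red and blue so that adjacent vertices have different colors.
Extend each edge by a length of $2$ beyond each of its ends $v$.
The new endpoint is a \emph{tip} of $v$ and takes the color of $v$.
The extended edges form a matching, in which three segments cross at each node (Figure~\ref{fig:gadgets}(a)).

In a \emph{partial selection}, some nodes select an edge and the others are \emph{undecided}.
A partial selection distributes the tips among the edges as follows.
\begin{itemize}
  \item A leaf or an undecided node gives each of its edges that edge's own tip.
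  \item A node that selects an edge gives this edge its own tip, and exchanges the tips of the other two edges (Figure~\ref{fig:gadgets}(b)).
\end{itemize}
Note that the three choices of a node give three different tips to any one of its edges.

For a node $v$ and an edge $e$ at $v$, the \emph{frame} $(v,e)$ is the positively oriented orthogonal coordinate system with origin $v$, with $e$ on the positive $x$-axis, and with units $1$ for $x$ and $\sqrt{3}$ for $y$.
In this frame, the edges at $v$ have directions $(1,0)$, $(-1,1)$, $(-1,-1)$, and their own tips at $v$ are, respectively,
\[
  (-2,0), \qquad (1,-1), \qquad (1,1).
\]
Let $\ell \in \{100,300\}$ be the length of $e$.
At its other end, $e$ has the tip $(\ell+2,0)$.
If that end is a node, then its two other tips are $(\ell-1,\pm1)$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[x=0.23cm,y=0.398cm,baseline=0pt]
    \draw (-2,0)--(7,0) (1,-1)--(-4,4) (1,1)--(-4,-4);
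    \node[rp] at (-2,0) {}; \node[rp] at (1,1) {}; \node[rp] at (1,-1) {};
    \node at (1.5,-5.2) {(a)};
  \end{tikzpicture}\qquad
  \begin{tikzpicture}[x=0.23cm,y=0.398cm,baseline=0pt]
    \draw (-2,0)--(7,0) (1,1)--(-2,4) (1,-1)--(-2,-4);
    \node[rp] at (-2,0) {}; \node[rp] at (1,1) {}; \node[rp] at (1,-1) {};
    \node at (1.5,-5.2) {(b)};
  \end{tikzpicture}\qquad
  \begin{tikzpicture}[x=0.8cm,y=1.4cm,baseline=0pt]
    \fill[black!10] (-0.8,0)--(8.8,1.674)--(8.8,-0.558)--cycle;
    \draw (-0.4,0)--(8.4,0);
    \draw[dashed] (-0.4,0)--(7.8,-1) (0.2,1)--(8.4,0);
    \foreach \p/\lo/\hi in {1.3/-0.122/0.366,1.55/-0.137/0.410,1.8/-0.151/0.453,2.05/-0.166/0.497}{
      \draw (\p,\lo)--(\p,\hi);
      \node[bp] at (\p,\lo) {}; \node[rp] at (\p,\hi) {};}
    \node[rp] at (-0.4,0) {}; \node[rp] at (0.2,1) {}; \node[rp] at (0.2,-1) {};
    \node[bp] at (8.4,0) {}; \node[bp] at (7.8,1) {}; \node[bp] at (7.8,-1) {};
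    \node at (6.2,0.75) {$K_e$};
    \node at (4,-1.48) {(c)};
  \end{tikzpicture}
  \caption{(a) An undecided red node. (b) The node after it selects the horizontal edge. (c) An edge with its head on the left, and its wall for $a=0$ and $b=1$, not to scale. The dashed segments show the two cases in the proof of Lemma~\ref{lem:wall}(i).}
  \label{fig:gadgets}
\end{figure}

\paragraph{Wall Gadgets.}
Fix an integer $k \geq 1$.
Let $e$ be an edge of length $\ell$ directed from $u$ to $v$, and work in the frame $(v,e)$.
The head $v$ claims $e$ exactly when it gives $e$ the tip $(-2,0)$.
Consider now the tips that $u$ can give to $e$ while claiming it.
Their $y$-coordinates form a subset of $\{-1,0,1\}$ that contains $0$, hence an integer interval $\{a,\dots,b\}$.
These tips and $(-2,0)$ all lie in the interior of the convex wedge
\[
  K_e = \left\{ (x,y) : \left(a-\tfrac12\right)(x+3) \leq \ell y \leq \left(b+\tfrac12\right)(x+3) \right\}.
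\]
The \emph{wall} of $e$ consists of the $k$ segments in which $K_e$ meets the lines $x = 10 + i/k$, for $i = 1,\dots,k$ (Figure~\ref{fig:gadgets}(c)).
Their upper endpoints are red and their lower endpoints are blue.
On the wall, we have $|y| \leq \frac32 \cdot \frac{14}{100} < \frac14$.

The matching $M_\Phi$ consists of the extended edges and their walls.
Given a partial selection, the \emph{group} $P_e$ of an edge $e$ consists of the $2k$ endpoints of its wall and the two tips given to $e$.
The groups partition the points of $M_\Phi$.
The \emph{long segment} of $P_e$ is the segment between its two tips.

\begin{lemma}
  \label{lem:wall}
  Fix a selection and an edge $e$.
  \begin{enumerate}
    \item[(i)] If $e$ is not contested, then the long segment of $P_e$ is disjoint from the wall of $e$.
    \item[(ii)] If $e$ is contested, then every matching of $P_e$ that contains a wall segment has a crossing.
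  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) If the head does not claim $e$, then the long segment starts at $(1,\pm1)$ and its slope is at most $2/98$ in absolute value.
  So it has $|y| > 1/2$ for $x \leq 11$ and misses the wall.
  If only the head claims $e$, then, up to a reflection, the long segment joins $(-2,0)$ to $(\ell-1,1)$ and $b=0$.
  For $10 \leq x \leq 11$ it has $y \geq 12/(\ell+1)$, whereas the wall has $y \leq 7/\ell$.

  (ii) Let $w$ be a wall segment in the matching.
  An odd number of points of $P_e$ lie strictly to the left of the line through $w$, so some segment $s$ of the matching goes from one side of this line to the other.
  Both tips of $P_e$ are interior to $K_e$, and each boundary ray of $K_e$ carries wall points of a single color.
  Hence $s$ lies in the interior of $K_e$, except possibly for its endpoints.
  As $w$ is the whole intersection of its line with $K_e$, the segment $s$ crosses $w$.
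\end{proof}

\paragraph{Crossings Between Groups.}
The next lemma describes every possible interaction between two edges.

\begin{lemma}
  \label{lem:groups}
  Fix a partial selection and two distinct edges $e$ and $f$.
  Let $s$ be a segment between two points of $P_e$, and $t$ a segment between two points of $P_f$.
  If $s$ and $t$ end at tips of the same undecided node, then they cross.
  Otherwise, they are disjoint.
\end{lemma}
\begin{proof}
  Each group lies within distance $2$ of its edge, so we may assume that $e$ and $f$ share a node $v$.
  In the groups of the three edges at $v$, call \emph{far} all points other than the tips of $v$.
  Let $h$ be any edge at $v$.
  In the frame $(v,h)$, the far points of $P_h$ have $x \geq 10$ and $|y| \leq 1$.
  Rotating by $\pm120^\circ$, we see that the far points of the other two groups have the form
  \begin{equation}
    \label{eq:far}
    \left( -\frac{p+3q}{2},\ \pm\frac{p-q}{2} \right) \quad \text{with } p \geq 10 \text{ and } |q| \leq 1,
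  \end{equation}
  where the sign is $+$ for the upper edge and $-$ for the lower edge.
  In particular, they have $x < -3$ and $|y| > 4$.

  Taking $h = e$, we find that $t$ lies in the half-plane $x \leq 1$.
  So $s$ misses $t$ if both ends of $s$ are far, and symmetrically for $t$.
  We may thus assume that each of $s$ and $t$ joins a tip of $v$ to a far point.

  Suppose that $v$ selects an edge, and take this edge as $h$.
  The upper edge has received the tip $(1,1)$, so its group lies in the quadrant $x \leq 1$, $y \geq 1$.
  Likewise, the group of the lower edge lies in the quadrant $x \leq 1$, $y \leq -1$.
  A segment from $(-2,0)$ to a far point of $P_h$ meets neither quadrant.
  Hence $s$ and $t$ are disjoint.

  Suppose that $v$ is undecided.
  Take as $h$ the third edge at $v$, and say that $e$ is the upper edge.
  By~\eqref{eq:far}, the segment $s$ leaves $(1,-1)$ upwards and to the left, with absolute slope $(p-q+2)/(p+3q+2) > 1/2$.
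  So it is below the $x$-axis at $x=1$ and above it at $x=-2$.
  The opposite holds for $t$, and the two segments cross.
\end{proof}

\paragraph{Matching Computation.}
It remains to meet the input requirements of Problem~\ref{pb:approx}, which we do by a routine perturbation.

\begin{lemma}
  \label{lem:computation}
  In time polynomial in $k$ and the size of $\Phi$, we can give the points of $M_\Phi$ rational coordinates in general position, so that crossing segments spanned by these points still cross and disjoint ones remain disjoint.
\end{lemma}
\begin{proof}
  Express all the points in one frame, and treat this frame as orthonormal.
  This is an affine change, so it preserves intersections.
  Grid vertices have integer coordinates, and the rotation of the grid by $60^\circ$ is $(x,y) \mapsto \frac12(x-3y,\, x+y)$.
  So all coordinates are rational, of polynomial bit length.

  Let $N$ be the number of points.
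  Compute the least nonzero squared distance from one of them to a segment spanned by two of them, and let $\delta$ be the minimum of this number and $1$.
  When two crossing or disjoint segments move continuously, their status cannot change before an endpoint of one touches the other.
  Hence we may move each point by less than $\delta/2$.
  Move the points in turn, each by one of the vectors $\frac{\delta}{4}(j/N^2,\, j^2/N^4)$ with $1 \leq j \leq N^2$.
  The points already moved span fewer than $N^2/2$ lines.
  Each line contains at most two of the $N^2$ candidate positions, as these lie on a parabola.
  So we can pick a position on none of the lines.
\end{proof}

From now on, $M_\Phi$ has these coordinates.
Lemmas~\ref{lem:wall} and~\ref{lem:groups} only assert that segments cross or are disjoint, so they remain true.
The segments of a wall also remain pairwise disjoint.

\paragraph{Result.}
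We now combine the lemmas.

\begin{lemma}
  \label{lem:gap}
  If $\Phi$ is satisfiable, then $d(M_\Phi) \leq m$.
  Otherwise, $d(M_\Phi) \geq k$.
\end{lemma}
\begin{proof}
  Say that a matching \emph{fits} a partial selection if each of its segments has both ends in one group.
  Our invariant is that every matching reachable from $M_\Phi$ fits some partial selection.
  This holds for $M_\Phi$, with all nodes undecided, and it is preserved by a flip inside a group.
  By Lemma~\ref{lem:groups}, any other flip involves two segments that end at tips of the same undecided node $v$.
  These two tips have the same color, so the flip exchanges them.
  The new matching therefore fits the partial selection in which $v$ also selects its third edge.

  Suppose that $\Phi$ is satisfiable, and take a selection with no contested edge (Lemma~\ref{lem:selection}).
  For each node in turn, flip the current long segments of the two edges that it should not select.
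  They cross by Lemma~\ref{lem:groups}.
  After these $m$ flips, the matching consists of the walls and the long segments of the chosen selection.
  It has no crossing inside a group by Lemma~\ref{lem:wall}(i), and none between groups by Lemma~\ref{lem:groups}.

  Suppose that $\Phi$ is not satisfiable, and consider the last matching of any untangle sequence.
  It fits a partial selection, in which no node is undecided by Lemma~\ref{lem:groups}.
  By Lemma~\ref{lem:selection}, some edge is contested.
  By Lemma~\ref{lem:wall}(ii), all $k$ segments of its wall have been removed.
  They are pairwise disjoint, so each flip removes at most one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Build $M_\Phi$ with $k = \lceil\alpha\rceil m + 1$, which takes polynomial time by Lemma~\ref{lem:computation}.
  By Lemma~\ref{lem:gap}, a solution to Problem~\ref{pb:approx} for $M_\Phi$ has at most $\alpha m < k$ flips if $\Phi$ is satisfiable, and at least $k$ flips otherwise.
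  Its length thus decides the satisfiability of $\Phi$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

Larger walls give a larger gap.
The matching $M_\Phi$ has $n \leq 3m(k+1) \leq 6mk$ segments.
For fixed $0 < \varepsilon < 1$, the choice $k = (7m^2)^{\lceil 1/\varepsilon \rceil}$ gives $n^{1-\varepsilon} m \leq 6m^2k^{1-\varepsilon} < k$.
So approximation within a factor $n^{1-\varepsilon}$ is NP-hard as well.
This is not stated in~\cite{DDFGR23}, although the padding used there can be enlarged in the same way.

Our reduction spreads both colors over a two-dimensional grid.
It therefore does not answer the questions raised in~\cite{DDFGR23} about the complexity of the problem for collinear red points, for points in convex position, and for TSP tours.

\end{document}
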